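\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ld}{\mathfrak{d}}
\newcommand{\Lf}{\mathfrak{f}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Faithful modules and linear forms]{Faithful Lie algebra modules and
linear forms on the universal enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
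Burde and Moens showed by an extensive computation that every filiform Lie
algebra of dimension $10$ has a faithful module of dimension at most $18$.
We prove this by counting a few monomials. The same method lowers the bound
to $15$, and to $14$ for their explicit counterexample to Milnor's conjecture.
We also give a short proof of their general construction of faithful quotients.
\end{abstract}

\maketitle

\section{Introduction}

For a finite-dimensional complex Lie algebra $\Lg$, let $\mu(\Lg)$ be the least
dimension of a faithful $\Lg$-module. Ado's theorem guarantees that such
modules exist, but says little about their size. The size matters in geometry.
Milnor \cite{MIL} asked whether every simply connected solvable Lie group
carries a complete left-invariant affine structure, and such a structure forces
$\mu(\Lg)\le\dim(\Lg)+1$. This inequality fails for certain filiform Lie
algebras of dimension $11$, see \cite{BEN}, \cite{BG}, and of dimension $10$,
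see \cite{BU1}.

Burde and Moens \cite{BM} proved that $\mu(\Lf)\le 18$ for every filiform Lie
algebra $\Lf$ of dimension $10$, and that $\mu(\Lf)\le 15$ if a certain
structure constant $\al$ vanishes. They first construct faithful modules for
semidirect products $\Ld\ltimes\Ln$ as quotients of $U(\Ln)$. For $\Lf$ this
gives a module $V_{58}$ of dimension $58$, which depends on $13$ parameters.
They write out its action and reduce it, case by case, with an algorithm of
Burde, Eick and de Graaf \cite{BEG}. Moens \cite{MOE} later extended the
construction, but his general bounds are much larger in dimension $10$. We know
of no other proof of the two estimates.

Here we obtain both estimates without computing any module. A linear form
$\phi$ on $U(\Lg)$ generates a submodule of $U(\Lg)^*$, whose dimension is the
rank of the bilinear form $\phi(uv)$. If $\phi$ vanishes in high weight, then
the matrix of this form has a large block of zeros. So we only need to count
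monomials up to about \emph{half} of the top weight. In dimension $10$ we find
$8+10=18$ and $8+7=15$. A second linear form gives $7+7=14$ for $\al\neq 0$.
In dimension $n$ we obtain $\mu(\Lf)\le 3p(\lfloor n/2\rfloor)$, where $p$ is
the partition function.

Several ingredients are due to others. Truncating $U(\Lg)$ by weight goes back
to Birkhoff \cite{BIR}, and the count by partitions to Burde \cite{BU2}. The
module generated by the coefficient of a central element underlies the
algorithm {\sf Dual} of \cite{BEG}. Viewing its dimension as the rank of a
Hankel matrix is standard for rational series \cite{BR}. What we add is the
estimate by a block of zeros, and a choice of forms vanishing on both a left
and a right ideal.

The second section recalls weights and adapted bases. In the third section we
prove the rank estimate, and then reprove the construction of \cite{BM} in full
generality. The fourth section contains the applications. The bounds $18$ and
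$15$ are proposition \ref{main}, whose proof needs only section \ref{basic},
proposition \ref{rank} and lemma \ref{form}. We do not revisit the results of
\cite{BM} on non-nilpotent Lie algebras, nor the special classes with
$\mu(\Lf)\le 11$ which are quoted there from earlier work.

\section{Notation and basic properties}\label{basic}

We work over $\C$, with Lie algebras of finite dimension.

\begin{defi}
A \emph{weighted basis} of $\Lg$ is a basis $x_1,\ldots,x_n$ together with
positive integers $w_1,\ldots,w_n$, such that $[x_i,x_j]$ lies in the span of
the $x_k$ with $w_k\ge w_i+w_j$. A \emph{word} is a product
$x_{i_1}\cdots x_{i_r}$ in $U=U(\Lg)$. Its \emph{length} is $r$ and its
\emph{weight} is $w_{i_1}+\cdots+w_{i_r}$. We write $U_t$ for the span of all
words of weight at least $t$.
\end{defi}

Clearly $U_sU_t\subseteq U_{s+t}$. Given any ordering of the basis, a word
whose letters are in order is called a \emph{standard monomial}. Its
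\emph{symmetrization} is the average over all permutations of its letters. By
the Poincar\'e--Birkhoff--Witt theorem the standard monomials form a basis of
$U$, and so do their symmetrizations.

\begin{lem}\label{span}
For every ordering, $U_t$ is spanned by the standard monomials of weight at
least $t$. It is also spanned by their symmetrizations.
\end{lem}

\begin{proof}
Swapping two adjacent letters changes a word by a combination of shorter words
of no smaller weight. Modulo such words, it therefore equals the standard
monomial with the same letters, and also the symmetrization of that monomial.
Now use induction on the length.
\end{proof}

A Lie algebra of dimension $n\ge 3$ is \emph{filiform} if it is nilpotent of
class $n-1$. As in \cite{BM}, we start from the normal form of Vergne
\cite{VER}; see also \cite{MI}.

\begin{prop}[Vergne]\label{vergne}
A filiform Lie algebra $\Lf$ of dimension $n$ has an \emph{adapted basis}
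$x_1,\ldots,x_n$. This means that $[x_1,x_i]=x_{i+1}$ for $2\le i<n$, that
$[x_1,x_n]=0$, and that for $2\le i<j\le n$
\begin{align*}
[x_i,x_j]&\in\langle x_{i+j},\ldots,x_n\rangle &&\text{if } i+j\le n,\\
[x_i,x_j]&=(-1)^{i+1}\al x_n &&\text{if } i+j=n+1,\\
[x_i,x_j]&=0 &&\text{if } i+j>n+1.
\end{align*}
Here $\al$ is a scalar, which is zero for odd $n$.
\end{prop}

The center of $\Lf$ is $\C x_n$, and $\Ln=\langle x_2,\ldots,x_n\rangle$ is an
ideal. For $n=10$ the scalar $\al$ is the parameter $\al_{13}$ of \cite{BM}.
The brackets show that an adapted basis is a weighted basis for
\begin{equation}\label{weights}
w_i=i\quad (i<n),\qquad
w_n=\begin{cases} n & \text{if } \al=0,\\ n+1 & \text{if } \al\neq 0.\end{cases}
\end{equation}

\section{Modules from the universal enveloping algebra}

\subsection{Linear forms}
Let $U=U(\Lg)$ act on $U^*$ by $(v\cdot\phi)(u)=\phi(uv)$, and denote by
$M_\phi=U\cdot\phi$ the submodule generated by a linear form $\phi$.

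\begin{prop}\label{rank}
Let $\Lg$ be nilpotent with center $\C z$, and let $\phi\in U^*$ satisfy
$\phi(z)\neq 0$. Then $M_\phi$ is faithful. If $A$ and $B$ are subspaces of $U$
with $\phi(AB)=0$, then
\[
\dim (M_\phi)\le\codim(A)+\codim(B).
\]
\end{prop}

\begin{proof}
We have $(z\cdot\phi)(1)=\phi(z)\neq 0$, and every nonzero ideal of $\Lg$
contains $z$. So the module is faithful. Its subspace $B\cdot\phi$ has
codimension at most $\codim(B)$. This subspace consists of forms vanishing on
$A$, so its dimension is at most $\codim(A)$.
\end{proof}

\begin{ex}
Consider the Heisenberg algebra $[x,y]=z$, with weights $1,1,2$ for $x,y,z$.
Order the basis as $y,z,x$, and let $\phi$ be the coefficient of $z$. Then
$\phi$ vanishes on $yU+U_3$. The spaces $A=yU+U_2$ and $B=U_1$ have
codimensions $2$ and $1$, so that $\dim(M_\phi)\le 3$.
\end{ex}

\subsection{Faithful quotients}
Let $\Ln$ be any Lie algebra with a weighted basis whose weights are at most
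$C$. Order the basis so that its last vectors span an abelian ideal $J$,
possibly zero. Let $\Ld\subseteq\Der(\Ln)$ be a subalgebra which preserves $J$
and maps each basis vector into the span of those of larger weight. Then
$\Ld\ltimes\Ln$ acts on $U=U(\Ln)$ by $(D,x).u=D(u)+xu$. Write $\CL_2$ for the
span of the standard monomials of length at least $2$.

An adapted filtration of length $C$ with a compatible ideal, in the sense of
\cite{BM}, provides such a basis. Hence the next result contains
\cite[Proposition 3.7]{BM}. The argument for faithfulness is the one in
\cite{MOE}.

\begin{prop}\label{quot}
The space $Z_J=(UJ\cap\CL_2)+(U_C\cap\CL_2)$ is a $\Ld\ltimes\Ln$-submodule of
$U$, and $U/Z_J$ is faithful and finite-dimensional. A basis of the quotient is
given by $1$, the basis of $\Ln$, and the standard monomials of length at least
$2$ and weight less than $C$ which have no letter in $J$.
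\end{prop}

\begin{proof}
Since $J$ is abelian and comes last, a standard monomial times a basis vector
of $J$ is again a standard monomial. So $UJ$ is spanned by the standard
monomials with a letter in $J$, and $UJ\cap\CL_2=U_1J$. This is a left ideal
stable under $\Ld$. Next, $\Ld\ltimes\Ln$ raises weights, so it maps $U_C$ into
$U_{C+1}$. By lemma \ref{span} we have $U_{C+1}\subseteq U_C\cap\CL_2$. Thus
$Z_J$ is a submodule, and the quotient has the stated finite basis. In
particular $\Ln$ embeds into it. If $(D,x)$ acts as zero, then applying it to
$1$ gives $x=0$, and applying it to $\Ln$ gives $D=0$.
\end{proof}

\section{Applications}

\subsection{Two bounds from faithful quotients}
We first recover Propositions 4.4 and 4.5 of \cite{BM}, with the choices made
there. Let $p_k(j)$ count the partitions of $j$ into parts of size at most $k$.

\begin{cor}
A two-step nilpotent Lie algebra $\Lg$ satisfies $\mu(\Lg)\le\dim(\Lg)$.
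\end{cor}

\begin{proof}
Choose a non-central $x$ and a complement $\Ln\supseteq[\Lg,\Lg]$ of $\C x$.
Give weight $2$ to a basis of $[\Lg,\Lg]$ and weight $1$ to the remaining basis
vectors of $\Ln$. Proposition \ref{quot}, with $\Ld=\C\ad(x)|_{\Ln}$, $C=2$ and
$J=0$, yields a faithful module of dimension $1+\dim(\Ln)$.
\end{proof}

\begin{cor}\label{beta}
If a filiform Lie algebra $\Lf$ of dimension $n$ has an abelian ideal $J$ of
dimension $\be\ge 1$, then
\[
\mu(\Lf)\le\be+\sum_{j=0}^{n-2}p_{n-1-\be}(j).
\]
\end{cor}

\begin{proof}
We may assume that $J=\langle x_{n-\be+1},\ldots,x_n\rangle$ in an adapted
basis. Indeed, for $\be\le n-2$ this span is the $\be$-th term of the upper
central series, which contains every ideal of dimension $\be$. For $\be=n-1$,
any $x_1\notin J$ acts on $J$ as a single Jordan block, and we take a Jordan
basis. Now apply proposition \ref{quot} to $\Ln=\langle x_2,\ldots,x_n\rangle$,
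where $x_i$ has weight $i-1$, with $\Ld=\C\ad(x_1)|_{\Ln}$ and $C=n-1$. A basis
of the quotient consists of the basis of $J$ and the standard monomials in
$x_2,\ldots,x_{n-\be}$ of weight at most $n-2$.
\end{proof}

\subsection{Filiform Lie algebras}
From now on $\Lf$ is filiform of dimension $n$, with an adapted basis and the
weights \eqref{weights}, and $U=U(\Lf)$. Let $p(j)$ be the number of partitions
of $j$, with $p(0)=1$ and $p(j)=0$ for $j<0$.

\begin{lem}\label{form}
Order the basis as $x_2,\ldots,x_n,x_1$, and let $\phi(u)$ be the coefficient
of $x_n$ when $u$ is expanded in standard monomials. Then $\phi$ vanishes on
$x_2U+Ux_1+U_{w_n+1}$.
\end{lem}

\begin{proof}
The three summands are spanned by the standard monomials which begin with
$x_2$, which end with $x_1$, and which have weight greater than $w_n$,
respectively. None of these is $x_n$.
\end{proof}

The standard monomials of weight $j<n$ correspond to the partitions of $j$, and
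$p(j)-p(j-i)$ of them avoid the letter $x_i$. We put this letter first or last,
apply lemma \ref{span}, and sum over $j\le k$. For $0\le k<n$ this gives
\begin{equation}\label{count}
\begin{aligned}
\codim(x_1U+U_{k+1})&=\codim(Ux_1+U_{k+1})=p(k),\\
\codim(x_2U+U_{k+1})&=p(k)+p(k-1).
\end{aligned}
\end{equation}

\begin{prop}\label{typeL}
Suppose that $\al=0$, and let $a,b\ge 0$ be integers with $a+b=n-1$. Then
\[
\mu(\Lf)\le p(a)+p(a-1)+p(b).
\]
\end{prop}

\begin{proof}
Take $A=x_2U+U_{a+1}$ and $B=Ux_1+U_{b+1}$. Then $\phi(AB)=0$ by lemma
\ref{form}, and the claim follows from proposition \ref{rank} and
\eqref{count}.
\end{proof}

For $\al\neq 0$ we can use an element of weight $1$ on both sides.

\begin{prop}\label{typeQ}
Suppose that $\al\neq 0$, so that $n=2m$. Then $\mu(\Lf)\le 2p(m)$.
\end{prop}

\begin{proof}
Put $x=x_1+\al^{-1}x_2$ and $D=\ad(x)$. Replacing $x_1$ by $x$ gives a weighted
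basis with the same weights, so \eqref{count} holds for $x$ in place of $x_1$.
We have $Dx_{n-1}=Dx_n=0$, and
$Dx_i\in x_{i+1}+\langle x_{i+2},\ldots,x_n\rangle$ for $2\le i\le n-2$. Hence
$x_n\notin D(\Ln)$, and there is a form $\la\in\Ln^*$ with $\la(x_n)=1$ and
$\la(D(\Ln))=0$.

Let $S^r$ be the span of the symmetrized monomials of length $r$ in
$x_2,\ldots,x_n$. It is stable under $D$ by the Leibniz rule. We have
$S^1=\Ln$ and
\[
U=Ux\oplus U(\Ln)=Ux\oplus S^0\oplus S^1\oplus S^2\oplus\cdots .
\]
Define $\psi\in U^*$ to be $\la$ on $S^1$ and zero on all other summands. For
$u\in U(\Ln)$ we obtain $\psi(xu)=\psi(D(u))+\psi(ux)=0$, so that $\psi(xU)=0$.
Apply lemma \ref{span} to $\Lf$, with $x$ last, and then to $\Ln$. It shows
that $U_{n+2}$ is spanned modulo $Ux$ by symmetrized monomials in
$x_2,\ldots,x_n$ of weight at least $n+2$. These have length at least $2$.
Altogether $\psi$ vanishes on $xU+Ux+U_{n+2}$. Now use proposition \ref{rank}
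with $A=xU+U_{m+1}$ and $B=Ux+U_{m+1}$.
\end{proof}

Taking $b=\lfloor n/2\rfloor$ in proposition \ref{typeL}, we obtain a bound in
terms of $n$ alone.

\begin{cor}
Every filiform Lie algebra $\Lf$ of dimension $n$ satisfies
$\mu(\Lf)\le 3p(\lfloor n/2\rfloor)$.
\end{cor}

\subsection{Dimension 10}
We come to the estimates of \cite[Section 4.4]{BM}. The following table lists
all the monomials that we need.
\[
\begin{array}{c|l|l}
\text{weight} & \text{without } x_2,\ \text{weight}\le 4
              & \text{without } x_1,\ \text{weight}\le 6\\
\hline
0 & 1 & 1\\
1 & x_1 & \\
2 & x_1^2 & x_2\\
3 & x_3,\ x_1^3 & x_3\\
4 & x_4,\ x_3x_1,\ x_1^4 & x_4,\ x_2^2\\
5 & & x_5,\ x_2x_3\\
6 & & x_6,\ x_2x_4,\ x_3^2,\ x_2^3
\end{array}
\]

\begin{prop}\label{main}
Let $\Lf$ be a filiform Lie algebra of dimension $10$, and let $\phi$ be the
form of lemma \ref{form}. Then $M_\phi$ is a faithful module of dimension at
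most $18$, and at most $15$ if $\al=0$.
\end{prop}

\begin{proof}
We apply proposition \ref{rank} with $A=x_2U+U_5$, which has codimension $8$ by
the table. If $\al=0$, take $B=Ux_1+U_6$, of codimension $7$. Then
$\phi(AB)=0$ by lemma \ref{form}, which gives the bound $15$.

For arbitrary $\al$ take $B=Ux_1+U_7+\C x_6$, of codimension $10$. By lemma
\ref{form} we only have to check that $\phi(U_5x_6)=0$. Consider a standard
monomial $ux_1^k$ of weight at least $5$, where $u$ does not contain $x_1$.
Setting $x_j=0$ for $j>10$, we have
\[
ux_1^kx_6\equiv ux_{6+k}\pmod{Ux_1}.
\]
Since $x_6,\ldots,x_{10}$ commute, $ux_{6+k}$ is zero or a standard monomial.
It equals $x_{10}$ only if $ux_1^k=x_1^4$, which has weight $4$. Hence
$\phi(ux_1^kx_6)=0$.
\end{proof}

\begin{rem}
The module $V_{58}$ of \cite{BM} is the quotient $U(\Ln)/Z_J$ in corollary
\ref{beta} for $n=10$ and $\be=5$. Since $Z_J$ is a submodule, $Z_J+Ux_1$ is a
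left ideal of $U$, with quotient $V_{58}$. The form $\phi$ vanishes on this
left ideal, because $Z_J\subseteq\CL_2$. So $M_\phi$ is a quotient of $V_{58}$.
Thus $V_{58}$ itself has faithful quotients within the bounds $18$ and $15$,
for all admissible parameters.
\end{rem}

Since $p(5)=7$, proposition \ref{typeQ} improves the first of these bounds.

\begin{cor}
Every filiform Lie algebra $\Lf$ of dimension $10$ satisfies $\mu(\Lf)\le 15$.
If $\al\neq 0$, then $\mu(\Lf)\le 14$.
\end{cor}

\begin{ex}
The counterexample to Milnor's conjecture singled out in \cite{BM} has the
parameters $(1,0,0,0,0,0,-1,1,0,0,3,-16,1)$, so that $\al=1$. Together with the
lower bound of \cite{BU1} we obtain $12\le\mu(\Lf)\le 14$.
\end{ex}

\end{document}
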